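\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prob*}{Problem}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\MTe}{\mathcal{M}^e_T}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Borel complexity without specification]
{Borel complexity of sets of generic points in Polish dynamical systems without specification}
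\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deka, Jackson, Kwietniak and Mance proved that in a Polish dynamical system with a specification-like property and at least two invariant measures, the generic points of each invariant measure form a $\bP^0_3$-complete set. We remove the specification assumption: it is enough that the ergodic measures be dense among the invariant ones. In particular, density of ergodic measures implies that every invariant measure has a generic point, which answers a question of Gelfert and Kwietniak. Under the same hypothesis we find the exact complexity of the set of points whose empirical measures have a prescribed nontrivial closed connected limit set. It is $\bP^0_3$-complete if the space of invariant measures is compact, and complete co-analytic otherwise. We show that no weaker condition on the simplex of invariant measures suffices. Finally, we obtain the optimal lower bound for the complexity of the set of generic points of an ergodic measure in a minimal system that is not uniquely ergodic. This set is $\bP^0_3$-complete when there are finitely many ergodic measures, but not in general.
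\end{abstract}

\maketitle

\section{Introduction}

A Borel subset of a Polish space is built from open sets by taking countable intersections and unions in turn. The number of alternations that cannot be avoided measures how hard the set is to describe. An upper bound for this number can usually be read off from a definition. A matching lower bound requires a large and well-organized supply of points inside and outside the set.

The sets considered here come from ergodic theory. Let $T$ be a continuous self-map of a Polish space $X$, and let $\MT(X)$ be the space of invariant Borel probability measures. Write $\Emp(x,n)$ for the average of the point masses at $x,Tx,\dots,T^{n-1}x$. The set $G_\mu$ of \emph{generic points} of $\mu\in\MT(X)$ consists of those $x$ for which $\Emp(x,n)\to\mu$. It is always a $\bP^0_3$ set, that is, an $F_{\sigma\delta}$ set. More generally, $G(V)$ is the set of those $x$ for which the set of limit points of $\Emp(x,n)$ equals $V$.

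\begin{prob*}
Which conditions on $\MT(X)$ force every $G_\mu$ to be $\bP^0_3$-complete? What is then the exact complexity of $G(V)$? How simple can $G_\mu$ be for an ergodic measure of a minimal system that is not uniquely ergodic?
\end{prob*}

H.~Ki and T.~Linton \cite{KL} proved that the numbers normal in a given base form a $\bP^0_3$-complete set. D.~Airey, S.~Jackson, D.~Kwietniak and B.~Mance \cite{AJKM} extended this to generic points in subshifts with a weak form of specification. The work closest to ours is that of K.~Deka, S.~Jackson, D.~Kwietniak and B.~Mance \cite{DJKM}. Their main theorem concerns Polish systems with at least two invariant measures and with the \emph{strong approximate product structure}, a property that allows orbit segments to be glued. It says that every $G_\mu$ is $\bP^0_3$-complete, and that $G(V)$ is $\bP^0_3$-hard for every nonempty closed connected $V\ne\MT(X)$. The latter bound is exact for compact $X$. They also give two examples. One is a measure on the shift over a countable alphabet for which $G(\{\mu\})$ is complete co-analytic. The other is an ergodic measure on Oxtoby's minimal subshift for which $G_\mu$ is $\bP^0_3$-complete.

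For a non-ergodic $\mu$, even the existence of one generic point needs a hypothesis. It was proved under the specification property by K.~Sigmund \cite{Sig}, and later under other gluing or shadowing assumptions \cite{PS2,GK,KLO}. K.~Gelfert and D.~Kwietniak asked, in the arXiv version of \cite{GK}, whether density of the ergodic measures in $\MT(X)$ is enough. M.~J.~Pacifico and D.~A.~Sanhueza \cite[Question~2]{PaS} record this question as open and obtain generic points under another gluing condition.

We show that density of the ergodic measures is enough, both for the existence of generic points and for all the complexity assertions in the main theorem of \cite{DJKM} (Corollary~\ref{cor:GK} and Theorem~\ref{thm:main}). This hypothesis is strictly weaker than theirs. It does not depend on the metric, and it holds in some minimal systems with many invariant measures. We also close the gap between the lower and upper bounds for $G(V)$. For $V$ as above, $G(V)$ is $\bP^0_3$-complete if $\MT(X)$ is compact and $\bP^1_1$-complete if it is not (Corollary~\ref{cor:dich}).

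Without gluing, we cannot prescribe how a given orbit continues. Instead we keep track of a set of points which has positive measure for some ergodic $\lambda$, and whose empirical measures remain from a fixed time on in a convex open set $W$. If $\nu\in W$ is ergodic, this set has positive measure for $t\lambda+(1-t)\nu$, however small $t>0$ is. The set need not be open, but the maximal ergodic inequality shows that it has positive measure for all nearby invariant measures too. Some of these are ergodic. Thus we can pass from $\lambda$ to an ergodic measure close to $\nu$ without leaving $W$.

One would like to drop the hypothesis altogether, at least for minimal systems. We show that this is impossible. Every metrizable Choquet simplex whose extreme points are not dense occurs for a minimal system in which some invariant measure has no generic point (Theorem~\ref{thm:simplex}). So density is the exact condition on the simplex of a compact system, although we do not claim that it is necessary in an individual system.

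For ergodic measures more survives. In a compact minimal system that is not uniquely ergodic, $G_\mu$ is $\bP^0_3$-complete whenever $\mu$ is isolated among the ergodic measures. For every ergodic $\mu$ it is hard for the class of intersections of an $F_\sigma$ set with a $G_\delta$ set (Theorem~\ref{thm:erg}). This last bound is optimal (Theorem~\ref{thm:example}).

\subsection*{Organization of the paper}
We fix notation in \S\ref{sec:voc} and compare our hypothesis with specification in \S\ref{sec:spec}. Upper bounds are collected in \S\ref{sec:ub}. The substitute for gluing is developed in \S\ref{sec:aux}, and the main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:coan} we treat non-compact spaces of measures, and in \S\ref{sec:simplex} we show that the density hypothesis is optimal. Ergodic measures of minimal systems are the subject of \S\ref{sec:min}.

\section{Vocabulary and notation}\label{sec:voc}

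\subsection{General}
We write $\omega=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. A \emph{Polish dynamical system} $(X,T)$ consists of a Polish space and a continuous map $T\colon X\to X$. As in \cite{DJKM}, a compatible complete metric $\rho$ is fixed. Replacing it by $\min(\rho,1)$, we assume $\rho\le1$. The space is assumed compact only where we say so. For a function $f$ on $X$ we put $A_jf=\frac1j\sum_{i<j}f\circ T^i$.

\subsection{Pointclasses and reductions}
We follow \cite{Kechris}. A set $A\subseteq X$ is \emph{$\bG$-hard} if every $\bG$ subset of $\omega^\omega$ is the preimage of $A$ under a continuous map. It is \emph{$\bG$-complete} if it also belongs to $\bG$. The sets
\[
\cC_2=\{\beta\in2^\N:\beta(k)=1\text{ infinitely often}\},\qquad
\cC_3=\{\beta\in\N^\N:\beta(k)\to\infty\}
\]
are $\bP^0_2$-complete and $\bP^0_3$-complete, respectively. The set of wellfounded trees on $\omega$ is $\bP^1_1$-complete. We write $\bS^0_2\wedge\bP^0_2$ for the class of intersections of an $F_\sigma$ set with a $G_\delta$ set. It is contained in $\bS^0_3\cap\bP^0_3$, and $(2^\N\setminus\cC_2)\times\cC_2$ is complete for it.

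\subsection{Invariant measures}
Let $\M(X)$ be the space of Borel probability measures on $X$ with the weak$^*$ topology. The invariant measures form a closed convex subset $\MT(X)$, and $\MTe(X)$ denotes the set of ergodic ones. We use the metric
\[
D(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big| : f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
It is compatible and complete \cite[\S\S11.3, 11.5]{Dudley}, and bounded by $1$. It comes from a norm, so the distance to a convex set is a convex function. We write $B(\mu,r)$ for an open ball and $[\mu,\nu]$ for a segment.

The empirical measure $\Emp(x,j)=\frac1j\sum_{i<j}\delta_{T^ix}$ depends continuously on $x$, and
\begin{equation}\label{eq:shift}
D(\Emp(T^sx,j),\Emp(x,j))\le s/j.
\end{equation}
Let $\theta\in\MT(X)$. By the ergodic decomposition, the limit $\Emp(x)=\lim_j\Emp(x,j)$ exists and is ergodic for $\theta$-almost every $x$, and $\theta=\int\Emp(x)\,d\theta(x)$. The maximal ergodic inequality says that for bounded Borel $g\ge0$ and $\eps>0$,
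\begin{equation}\label{eq:max}
\theta\Big(\Big\{x:\sup_{j\ge1}A_jg(x)>\eps\Big\}\Big)\le\frac1\eps\int g\,d\theta.
\end{equation}

\subsection{Sets defined by the statistics of orbits}
We keep the notation of \cite{DJKM}. Let $V(x)$ be the set of limit points of the sequence $\Emp(x,j)$. It is a closed subset of $\MT(X)$. For $V\subseteq\MT(X)$ put
\[
G_V=\{x:V(x)\subseteq V\},\qquad G^V=\{x:V\subseteq V(x)\},\qquad G(V)=G_V\cap G^V.
\]
If $X$ is not compact, $G(\{\mu\})$ may be larger than $G_\mu$. The \emph{quasi-regular set} is $Q(X,T)=\bigcup_\mu G_\mu$, and its complement $I(X,T)$ is the \emph{irregular set}. For a bounded continuous $\varphi\colon X\to\R$, let $B_\varphi(\alpha)$ be the set where $A_j\varphi\to\alpha$, and let $I_\varphi(X,T)$ be the set where $A_j\varphi$ diverges.

\section{Specification and density of ergodic measures}\label{sec:spec}

It costs nothing to work with a local form of our hypothesis.

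\begin{defn}
A \emph{Poulsen set} is a closed convex set $C\subseteq\MT(X)$ with at least two elements such that $C\cap\MTe(X)$ is dense in $C$.
\end{defn}

The main case is $C=\MT(X)$. For compact $X$ this means that $\MT(X)$ is the Poulsen simplex \cite{LOS}. Another example is the set of invariant measures carried by a horseshoe inside an arbitrary system.

We now check that our results apply to the systems of \cite{DJKM}. An \emph{orbit segment} is a pair $(x,n)\in X\times\N$.

\begin{defn}
An orbit segment $(y,L)$ is an \emph{$\eps$-copy} of a list $(x_1,n),\dots,(x_p,n)$ if there are pairwise disjoint integer intervals $[h_i,h_i+n)\subseteq[0,L)$ with the following property. Define the \emph{error function} $e$ by $e(h_i+t)=\rho(T^{h_i+t}y,T^tx_i)$ for $0\le t<n$, and $e=1$ outside these intervals. Then $\sum_{s<L}e(s)\le\eps L$.
\end{defn}

The \emph{approximate product structure} of Pfister and Sullivan \cite{PS} requires that, for every $\delta>0$ and all large $n$, any orbit segments of length $n$ can be followed in succession by a single orbit. The gaps must be at most $\delta n$, and the distance must be at most $\delta$ at all but $\delta n$ times in each segment. The strong approximate product structure of \cite{DJKM} also allows the lengths to vary and forbids errors in the first segment. In both cases the tracing orbit yields a $3\delta$-copy. So each property implies the hypothesis of the next theorem.

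For compact systems with the approximate product structure the conclusion is proved in \cite{PS}. To do without compactness we use a repetition scheme like that of \cite{GIKN}.

\begin{thm}\label{thm:aps}
Let $(X,T)$ be a Polish dynamical system. Suppose that for every $\eps>0$ there is $N(\eps)$ such that each finite list of orbit segments of a common length $n\ge N(\eps)$ has an $\eps$-copy. Then $\MTe(X)$ is dense in $\MT(X)$.
\end{thm}

\begin{proof}
If $(y,L)$ is an $\eps$-copy of $(x_1,n),\dots,(x_p,n)$, then by the definition of $D$ the measure $\Emp(y,L)$ is within $\eps$ of $\frac1p\sum_i\Emp(x_i,n)$. Moreover, copies compose. If $(y',L')$ is an $\eps$-copy of repetitions of $(y,L)$, and $(y'',L'')$ is an $\eps'$-copy of repetitions of $(y',L')$, then by the triangle inequality $(y'',L'')$ is an $(\eps+\eps')$-copy of repetitions of $(y,L)$.

Let $\mu\in\MT(X)$ and $\eps>0$. Put $\eps_k=2^{-k}\eps$ and fix $n\ge\max(N(\eps_0),N(\eps_1))$. The map $\sigma\mapsto\frac1n\sum_{t<n}T^t_*\sigma$ is continuous and fixes $\mu$, and the measures $\frac1p\sum_i\delta_{x_i}$ are dense in $\M(X)$. Hence some $\frac1p\sum_i\Emp(x_i,n)$ is within $\eps$ of $\mu$. Let $(y_0,L_0)$ be an $\eps$-copy of these segments. Inductively, let $(y_{k+1},L_{k+1})$ be an $\eps_{k+1}$-copy of so many repetitions of $(y_k,L_k)$ that $L_{k+1}\ge\max(2L_k,N(\eps_{k+2}))$.

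For $m>k$, the segment $(y_m,L_m)$ is an $\eps_k$-copy of repetitions of $(y_k,L_k)$. So the measures $\theta_k=\Emp(y_k,L_k)$ form a Cauchy sequence. Its limit $\theta$ satisfies $D(\theta,\mu)\le3\eps$, and $\theta$ is invariant by \eqref{eq:shift}.

Fix $m>k$ and let $e$ be the error function of the copy just mentioned. A window $[s,s+j)\subseteq[0,L_m)$ cuts at most two of its intervals. Therefore
\[
D(\Emp(T^sy_m,j),\theta_k)\le\frac1j\Big(2L_k+\sum_{s\le t<s+j}e(t)\Big).
\]
Averaging over $s$ gives
\[
\int D(\Emp(x,j),\theta_k)\,d\theta_m(x)\le \frac{2L_k}{j}+\eps_k+\frac{j}{L_m}.
\]
Let $m\to\infty$ and then $j\to\infty$. We obtain $\int D(\Emp(x),\theta_k)\,d\theta(x)\le\eps_k$. Letting $k\to\infty$ shows that $\Emp(x)=\theta$ almost everywhere, so $\theta$ is ergodic.
\end{proof}

\begin{rem}
Density of ergodic measures is strictly weaker than either approximate product structure. In a compact system with one of these properties, tracing a single long segment over and over produces a subsystem whose invariant measures are all close to each other. If there are two invariant measures, the system is therefore not minimal. On the other hand, there are minimal subshifts whose invariant measures form the Poulsen simplex \cite{Dow}. For further systems with dense ergodic measures see \cite{GK,BJK,IV}.
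\end{rem}

\section{Upper bounds}\label{sec:ub}

The following bounds hold in every Polish dynamical system.

\begin{fact}[{\cite[\S5]{DJKM}}]\label{fact:ub}
The sets $G_\mu$, $Q(X,T)$ and $B_\varphi(\alpha)$ are $\bP^0_3$, and $I_\varphi(X,T)$ is $\bS^0_3$. If $V\subseteq\MT(X)$ is closed, then $G^V$ is $\bP^0_2$, while $G_V$ and $G(V)$ are $\bP^1_1$.
\end{fact}

The next bound appears in \cite{DJKM} for compact $X$. Only compactness of $\MT(X)$ matters.

\begin{fact}\label{fact:cpt}
If $\MT(X)$ is compact and $V\subseteq\MT(X)$ is closed, then $G_V$ and $G(V)$ are $\bP^0_3$.
\end{fact}

\begin{proof}
Write $\MT(X)\setminus V$ as a countable union of nonempty compact sets $K_m$. The set $V(x)$ meets $K_m$ if and only if $\liminf_jD(\Emp(x,j),K_m)=0$, which is a $G_\delta$ condition on $x$. Hence $X\setminus G_V$ is $\bS^0_3$. For $G(V)$ use Fact~\ref{fact:ub}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

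Our constructions use the following sets in place of Bowen balls.

\begin{defn}
Let $U\subseteq X$ be open, let $n\in\N$, and let $W\subseteq\M(X)$ be open and convex. The \emph{cell} with these data is
\[
[U,n,W]=\{x\in U:\Emp(x,j)\in W\text{ for all }j\ge n\}.
\]
For $H\ge n$ it is contained in the open set
\[
[U,n,W]_H=\{x\in U:\Emp(x,j)\in W\text{ for }n\le j\le H\}.
\]
An ergodic measure $\lambda$ \emph{charges} the cell if $\lambda\in W$ and $\lambda([U,n,W])>0$.
\end{defn}

The first lemma keeps the measure and changes the cell.

\begin{lem}\label{lem:refine}
Suppose that an ergodic measure $\lambda$ charges $[U,n,W]$. Let $W'$ be an open convex set containing $\lambda$, and let $\gamma>0$. Then $\lambda$ charges a cell $[U',n',W']$ such that
\[
n'>n,\qquad \diam U'<\gamma,\qquad \overline{U'}\subseteq[U,n,W]_{n'},
\]
and $D(\Emp(x,n'),\lambda)<\gamma$ for all $x\in U'$.
\end{lem}

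\begin{proof}
Almost every point is generic for $\lambda$. So for some $n'>n$ the set
\[
F=[U,n,W]\cap[X,n',W'\cap B(\lambda,\gamma)]
\]
has positive measure. It lies in the open set $O$ of those $x\in[U,n,W]_{n'}$ for which $D(\Emp(x,n'),\lambda)<\gamma$. Cover $O$ by countably many open sets of diameter less than $\gamma$ whose closures lie in $O$. Let $U'$ be one of them with $\lambda(U'\cap F)>0$.
\end{proof}

The second lemma controls all late empirical measures by the averages of one continuous function.

\begin{lem}\label{lem:smooth}
Let $J\subseteq\M(X)$ be nonempty and convex, let $m\in\N$, and put $g(x)=D(\Emp(x,m),J)$. Then for all $x\in X$ and $j\in\N$,
\[
D(\Emp(x,j),J)\le A_jg(x)+m/j.
\]
\end{lem}

\begin{proof}
Consider the measure
\[
\sigma=\frac1j\sum_{i<j}\Emp(T^ix,m)=\frac1m\sum_{s<m}\Emp(T^sx,j).
\]
The first expression and convexity give $D(\sigma,J)\le A_jg(x)$. The second expression and \eqref{eq:shift} give $D(\sigma,\Emp(x,j))\le m/j$.
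\end{proof}

The third lemma keeps the cell and changes the measure. It is our substitute for specification.

\begin{lem}\label{lem:switch}
Let $C$ be a Poulsen set. If a cell $[U,n,W]$ is charged by some ergodic measure in $C$, then the ergodic measures in $C$ that charge it are dense in $C\cap W$.
\end{lem}

\begin{proof}
Let $\lambda\in C$ charge $E=[U,n,W]$. Since $W$ is open, the ergodic measures are dense in $C\cap W$. So it suffices to approximate a given ergodic $\nu\in C\cap W$. Fix $0<t<1$ and put $\theta=t\lambda+(1-t)\nu$. Then $\theta\in C\cap W$ and $\theta(E)>0$. We claim that $\theta'(E)>0$ for every invariant $\theta'$ close enough to $\theta$.

The segment $J=[\lambda,\nu]$ is a compact subset of $W$. Choose $\eps>0$ such that every measure within $2\eps$ of $J$ lies in $W$. With respect to $\theta$, almost every point is generic for $\lambda$ or for $\nu$. By bounded convergence there is $m$ such that the continuous function $g(x)=D(\Emp(x,m),J)$ satisfies
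\[
\int g\,d\theta<\eps\,\theta(E).
\]
Choose $H\ge\max(n,m/\eps)$ and let $O=[U,n,W]_H$. Suppose that $x\in O$ and $\sup_jA_jg(x)\le\eps$. Lemma~\ref{lem:smooth} gives $D(\Emp(x,j),J)\le2\eps$ for all $j>H$, so $x\in E$. By \eqref{eq:max}, every invariant measure $\theta'$ therefore satisfies
\[
\theta'(E)\ge\theta'(O)-\frac1\eps\int g\,d\theta'.
\]
The right side is lower semicontinuous in $\theta'$, because $O$ is open and $g$ is bounded and continuous. It is positive at $\theta'=\theta$, because $O\supseteq E$. This proves the claim.

Since $C$ is a Poulsen set, $\theta$ is a limit of ergodic measures in $C$. Those close enough to $\theta$ lie in $W$ and, by the claim, charge $E$. Finally, $D(\theta,\nu)\le t$, and $t$ was arbitrary.
\end{proof}

\section{Main results}\label{sec:main}

We first show that the empirical measures of an orbit can follow any polygonal path in a Poulsen set. This replaces the main lemma of \cite[\S7]{DJKM}.

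\begin{lem}\label{lem:main}
Let $C$ be a Poulsen set, and let $U_0\subseteq X$ be an open set of positive measure for some member of $C$. To each sequence $(\mu_k)_{k\ge1}$ in $C$ one can assign a point $y\in U_0$ and integers $n_1<n_2<\cdots$ so that for every $k\ge1$:
\begin{enumerate}
\item $D(\Emp(y,n_k),\mu_k)<2/k$;
\item $D(\Emp(y,j),[\mu_k,\mu_{k+1}])<1/k$ whenever $n_k\le j\le n_{k+1}$;
\item the points assigned to two sequences with the same first $k+1$ terms are within $1/k$ of each other.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W_0=\M(X)$ and $n_0=1$. For $k\ge1$ let $W_k$ be the open $1/k$-neighbourhood of $[\mu_k,\mu_{k+1}]$, which is convex. The condition $\theta(U_0)>0$ is open, so the cell $[U_0,n_0,W_0]=U_0$ is charged by an ergodic measure in $C$.

Suppose that $[U_{k-1},n_{k-1},W_{k-1}]$ is charged by an ergodic measure in $C$. We have $\mu_k\in C\cap W_{k-1}$. By Lemma~\ref{lem:switch}, the cell is also charged by an ergodic $\lambda_k\in C$ with $D(\lambda_k,\mu_k)<1/k$. In particular $\lambda_k\in W_k$. Apply Lemma~\ref{lem:refine} to $\lambda_k$, with $W'=W_k$ and $\gamma=1/k$, to obtain a cell $[U_k,n_k,W_k]$ charged by $\lambda_k$. We make the choices at this step depend only on $\mu_1,\dots,\mu_{k+1}$.

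The sets $U_k$ are nonempty, $\overline{U_k}\subseteq U_{k-1}$, and $\diam U_k<1/k$. By completeness they have exactly one common point $y$. Since $y\in U_k$, we have $D(\Emp(y,n_k),\lambda_k)<1/k$, which gives (1). The inclusion $U_{k+1}\subseteq[U_k,n_k,W_k]_{n_{k+1}}$ gives (2). Two sequences as in (3) produce the same set $U_k$.
\end{proof}

\begin{rem}\label{rem:limit}
By (1), every limit point of $(\mu_k)$ belongs to $V(y)$. By (2), every member of $V(y)$ is a limit of measures $\sigma_i\in[\mu_{k_i},\mu_{k_i+1}]$ with $k_i\to\infty$. So if $D(\mu_k,\mu_{k+1})\to0$, then $V(y)$ is exactly the set of limit points of $(\mu_k)$. If $\mu_k\to\mu$, then (2) shows that $y\in G_\mu$.
\end{rem}

This already answers the question of Gelfert and Kwietniak.

\begin{cor}\label{cor:GK}
If the ergodic measures of a Polish dynamical system are dense in $\MT(X)$, then every invariant measure has a generic point.
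\end{cor}

\begin{proof}
If there is only one invariant measure, it is ergodic. Otherwise apply Lemma~\ref{lem:main} to a constant sequence in $C=\MT(X)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,T)$ be a Polish dynamical system and let $C$ be a Poulsen set. In particular, we may take $C=\MT(X)$ if $|\MT(X)|\ge2$ and the ergodic measures are dense.
\begin{enumerate}
\item For every $\mu\in C$ the set $G_\mu$ is $\bP^0_3$-complete. The set $Q(X,T)$ is $\bP^0_3$-complete, and $I(X,T)$ is $\bS^0_3$-complete.
\item If $V\subsetneq C$ is nonempty and closed, then $G_V$ is $\bP^0_3$-hard. If $V$ is also connected, then $G(V)$ is $\bP^0_3$-hard.
\item If $V\subseteq C$ is nonempty and closed, then $G^V$ is $\bP^0_2$-complete.
\item Let $\varphi$ be bounded and continuous, and suppose that $\alpha=\int\varphi\,d\mu\ne\int\varphi\,d\nu$ for some $\mu,\nu\in C$. Then $B_\varphi(\alpha)$ is $\bP^0_3$-complete and $I_\varphi(X,T)$ is $\bS^0_3$-complete.
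\end{enumerate}
The same holds for the intersections of these sets with any open set $U_0$ that has positive measure for some member of $C$.
\end{thm}

\begin{proof}
The upper bounds are in Fact~\ref{fact:ub}. Once Lemma~\ref{lem:main} is available, the reduction of $\cC_3$ follows the pattern of \cite{DJKM}.

Let $\mu\neq\nu$ be members of $C$, and put $\nu_t=(1-t)\mu+t\nu$. Let $V'\subseteq C$ be a closed connected set containing $\mu$, and let $(v_i)$ be a dense sequence in $V'$. By connectedness, for each $k$ there is a finite sequence $w_k$ in $V'$ which starts and ends at $\mu$, passes through $v_1,\dots,v_k$, and has steps shorter than $1/k$. For $\beta\in\N^\N$ let $\pi(\beta)\in U_0$ be the point that Lemma~\ref{lem:main} assigns to the concatenation
\[
w_1,\ \nu_{1/\beta(1)},\ w_2,\ \nu_{1/\beta(2)},\ \dots
\]
The map $\pi$ is continuous by part (3) of that lemma. Remark~\ref{rem:limit} gives the following.
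\begin{itemize}
\item If $\beta\in\cC_3$, then $V(\pi(\beta))=V'$. If moreover $V'=\{\mu\}$, then $\pi(\beta)\in G_\mu$.
\item If $\beta\notin\cC_3$, then $\beta$ takes some value infinitely often. So $V(\pi(\beta))$ contains both $\mu$ and $\nu_t$ for some $t>0$.
\end{itemize}
Taking $V'=\{\mu\}$ proves (1) and (4).

For (2), choose $\nu\in C\setminus V$ and $\mu'\in V$. Let $\mu$ be the point of $V\cap[\mu',\nu]$ closest to $\nu$. Then $\nu_t\notin V$ for $0<t\le1$. With $V'=\{\mu\}$ we get $\pi^{-1}(G_V)=\cC_3$. If $V$ is connected, then with $V'=V$ we get $\pi^{-1}(G(V))=\cC_3$.

For (3), let $(v_i)$ be dense in $V$, and choose $\nu\in C$ with $V\ne\{\nu\}$. Given $\beta\in2^\N$, form a sequence whose $k$-th block is $v_1,\dots,v_k$ if $\beta(k)=1$, and is the single term $\nu$ otherwise. The assigned point $y$ depends continuously on $\beta$. If $\beta\in\cC_2$, then $V\subseteq V(y)$. Otherwise $V(y)=\{\nu\}$, so $y\notin G^V$.
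\end{proof}

\begin{rem}
By Theorem~\ref{thm:aps}, this contains all the complexity assertions of the main theorem of \cite{DJKM}. That theorem also asserts that the sets are dense in $X$. Under our hypothesis they meet every open set of positive measure for a member of $C$, but they need not be dense in $X$. To see this, add to the full shift an isolated point that is mapped to a fixed point.
\end{rem}

\section{Compactness and co-analytic completeness}\label{sec:coan}

The co-analytic example of \cite[\S8]{DJKM} concerns one measure on one shift space. We show that the same behaviour occurs whenever Fact~\ref{fact:cpt} does not rule it out. From that example we borrow the idea of coding the nodes of a tree by convex combinations with geometric weights.

\begin{thm}\label{thm:coan}
Let $(X,T)$ be a Polish dynamical system whose ergodic measures are dense in $\MT(X)$. Suppose that $\MT(X)$ is not compact. Then $G_V$ and $G(V)$ are $\bP^1_1$-complete for every closed $V\subsetneq\MT(X)$, including empty and disconnected $V$.
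\end{thm}

\begin{proof}
Choose a sequence $(\xi_m)_{m\in\omega}$ in $\MT(X)$ with no convergent subsequence. It has the following property:
\begin{equation}\label{eq:escape}
\text{if $t>0$, $\sigma_i\ge t\xi_{m_i}$ for all $i$, and $(\sigma_i)$ converges, then $(m_i)$ is bounded.}
\end{equation}
Indeed, by Prohorov's theorem the measures $\sigma_i$ are uniformly tight. Hence so are the $\xi_{m_i}$, and they form a relatively compact set.

Fix $\nu\in\MT(X)\setminus V$ and $0<r<1$ such that the closed ball of radius $r$ about $\nu$ misses $V$. For a finite or infinite sequence $s$ of elements of $\omega$ put
\[
\nu_s=\nu+r\sum_{i<|s|}2^{-i-1}(\xi_{s(i)}-\nu).
\]
This is an invariant probability measure within $r$ of $\nu$, so $\nu_s\notin V$. It satisfies $\nu_s\ge r2^{-i-1}\xi_{s(i)}$ for $i<|s|$.

List $\omega^{<\omega}$ without repetition as $s_1,s_2,\dots$. Choose a sequence $(v_k)$ in $\MT(X)$ whose set of limit points is $V$; if $V=\emptyset$, take $v_k=\xi_k$. Given a tree $\cT$ on $\omega$, put $\eta_k=\nu_{s_k}$ if $s_k\in\cT$, and $\eta_k=\xi_k$ otherwise. Let $\Lambda$ be the set of limit points of $(\eta_k)$. Let $\pi(\cT)$ be the point that Lemma~\ref{lem:main} assigns to
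\[
\xi_1,\ v_1,\ \xi_1,\ \eta_1,\ \xi_2,\ v_2,\ \xi_2,\ \eta_2,\ \dots
\]
The first $4k$ terms depend only on $\cT\cap\{s_1,\dots,s_k\}$, so $\pi$ is continuous.

Each segment of this path joins some $\xi_m$ to some $v_k$ or $\eta_k$. Suppose that points on later and later segments converge. By \eqref{eq:escape}, the weights they put on the endpoints $\xi_m$ tend to $0$. So their limit is also the limit of the other endpoints. Remark~\ref{rem:limit} now gives
\[
V(\pi(\cT))=V\cup\Lambda.
\]

If $\cT$ has an infinite branch $z$, then $\nu_{z\restriction n}\to\nu_z$. Thus $\nu_z\in\Lambda\setminus V$ and $\pi(\cT)\notin G_V$. Conversely, suppose that $\Lambda\ne\emptyset$. Then $\nu_s$ converges as $s$ runs through some infinite set $S\subseteq\cT$. By \eqref{eq:escape}, the set $\{s(i):s\in S,\ |s|>i\}$ is finite for each $i$. So $S$ generates an infinite, finitely branching subtree of $\cT$, which has an infinite branch by K\"onig's lemma. Hence a wellfounded $\cT$ has $\Lambda=\emptyset$ and $\pi(\cT)\in G(V)$.

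Thus $\pi$ reduces the set of wellfounded trees to both $G_V$ and $G(V)$. Fact~\ref{fact:ub} gives the upper bound.
\end{proof}

Together with Theorem~\ref{thm:main} and Fact~\ref{fact:cpt}, this determines the complexity exactly.

\begin{cor}\label{cor:dich}
Suppose that the ergodic measures are dense in $\MT(X)$, and let $V\subsetneq\MT(X)$ be nonempty, closed and connected. Then $G_V$ and $G(V)$ are $\bP^0_3$-complete if $\MT(X)$ is compact, and $\bP^1_1$-complete otherwise. For $G_V$ connectedness is not needed.
\end{cor}

\section{Optimality of the density hypothesis}\label{sec:simplex}

Downarowicz \cite{Dow} realized every metrizable Choquet simplex as the simplex of invariant measures of a minimal system. We need a realization with few generic points. The inverse limit method below is standard (compare \cite{CP}); the additional feature is the use of long constant runs.

\begin{thm}\label{thm:simplex}
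For every metrizable Choquet simplex $K$ there is a minimal homeomorphism $T$ of a Cantor set $X$ such that $\MT(X)$ is affinely homeomorphic to $K$, and $V(x)$ meets $\overline{\MTe(X)}$ for every $x\in X$. In particular, $G_\mu=\emptyset$ for every invariant $\mu\notin\overline{\MTe(X)}$.
\end{thm}

\begin{proof}
By a theorem of Lazar and Lindenstrauss \cite[Theorem 5.2 and its corollary]{LL}, $K$ is an inverse limit of finite-dimensional simplices under affine surjections. So we may assume that
\[
K=\{(u_k)_{k\ge1}:u_k\in\Delta_k,\ P_ku_{k+1}=u_k\},
\]
where $\Delta_k$ is the simplex of probability vectors on a finite alphabet $\cA_k$, and $P_k\colon\Delta_{k+1}\to\Delta_k$ is affine and onto. We identify letters with vertices and use the $\ell^1$ norm. Affine maps between these simplices do not increase distances.

For a large enough $q_k\ge 2$ we can choose words $\tau_k(v)\in\cA_k^{q_k}$, for $v\in\cA_{k+1}$, such that:
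\begin{itemize}
\item each word contains every letter of $\cA_k$, and all of them begin and end with one fixed letter;
\item each word is a concatenation of constant runs of length at least $k^2$;
\item the vector $P'_kv$ of letter frequencies in $\tau_k(v)$ satisfies $\|P'_kv-P_kv\|\le2^{-k}$.
\end{itemize}
Extend $P'_k$ affinely, and let $K'$ be the inverse limit under the maps $P'_k$.

These words define a simple, properly ordered Bratteli diagram. Its Vershik map $T$ is a minimal homeomorphism of a Cantor set $X$ with the following structure \cite{HPS}. At each level $k$, the space $X$ is partitioned into clopen towers of equal height, indexed by $\cA_k$. The tower $v\in\cA_{k+1}$ passes through the towers of level $k$ in the order $\tau_k(v)$. The largest diameter $d_k$ of a floor at level $k$ tends to $0$. Recording the masses of the towers is an affine homeomorphism of $\MT(X)$ onto $K'$ (see \cite[\S2]{BKMS}).

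Define $\Phi\colon K\to K'$ by
\[
\Phi(u)_k=\lim_{n\to\infty}P'_k\cdots P'_{n-1}u_n.
\]
The terms with indices $n$ and $n+1$ differ by at most $2^{-n}$. So $\Phi$ is well defined, continuous and affine, and $\|\Phi(u)_k-u_k\|\le2^{1-k}$. Exchanging the roles of $P$ and $P'$ gives $\Psi\colon K'\to K$. For $n\ge k$,
\[
\|\Psi\Phi(u)_k-u_k\|\le\|\Psi\Phi(u)_n-u_n\|\le2^{2-n}.
\]
Thus $\Psi\Phi$ is the identity, and likewise $\Phi\Psi$. Hence $\MT(X)$ is affinely homeomorphic to $K$.

For $v\in\cA_k$, the set $\{u\in K:u_k=v\}$ is a closed face, and it is nonempty because the maps $P_n$ are onto. So it contains an extreme point of $K$. The image of this point under $\Phi$ corresponds to an ergodic measure $\lambda_{k,v}$ that gives the tower $v$ mass at least $1-2^{-k}$.

Fix $x\in X$ and $k$. Let $v_0,v_1,\dots$ be the towers of level $k$ through which the orbit of $x$ passes; the first passage may be incomplete. Either $v_1=\dots=v_k$, or a run starts at some index $i\le k$ and $v_i=\dots=v_{i+k^2-1}$. In both cases there are $n_k\ge k$ and $v\in\cA_k$ such that all but a fraction $1/k$ of the first $n_k$ iterates belong to complete passages through the tower $v$. Complete passages give equal mass to the floors of this tower, and so does $\lambda_{k,v}$. Therefore
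\[
D(\Emp(x,n_k),\lambda_{k,v})\le 1/k+2^{-k}+d_k.
\]
Any limit point of $\Emp(x,n_k)$ thus lies in $V(x)\cap\overline{\MTe(X)}$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:simplex} give the following characterization.

\begin{cor}
For a metrizable Choquet simplex $K$ with more than one point, the following are equivalent.
\begin{enumerate}
\item The extreme points of $K$ are dense.
\item In every compact system with simplex of invariant measures $K$, all the sets $G_\mu$ are $\bP^0_3$-complete.
\item In every minimal Cantor system with simplex of invariant measures $K$, all the sets $G_\mu$ are nonempty.
\end{enumerate}
\end{cor}

\section{Complexity of $G_\mu$ in minimal systems}\label{sec:min}

The obstruction in Theorem~\ref{thm:simplex} does not apply to an ergodic measure $\mu$. If the support of $\mu$ is compact and uniquely ergodic, then all its points are generic. We now treat the remaining compact case.

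\begin{thm}\label{thm:erg}
Let $X$ be compact, and let $\mu$ be an ergodic measure whose support $Y$ is not uniquely ergodic.
\begin{enumerate}
\item The set $G_\mu$ is $\bP^0_2$-hard.
\item If $Y$ is minimal, then $G_\mu$ is $(\bS^0_2\wedge\bP^0_2)$-hard.
\item If $\mu$ is an isolated point of $\MTe(Y)$, then $G_\mu$ and $Q(X,T)$ are $\bP^0_3$-complete.
\end{enumerate}
\end{thm}

A reduction with values in $Y$ is also a reduction with values in $X$, so we assume $X=Y$. Fix an ergodic $\nu\ne\mu$ and a number $0<r_0<D(\mu,\nu)$. Abbreviate $[U,n,B(\mu,r)]$ to $[U,n,r]$. Call such a cell \emph{admissible} if $r\le r_0$ and $\mu$ charges it. Its \emph{core} is the support of the restriction of $\mu$ to the cell. If an open set $U'$ meets the core, then $[U\cap U',n,r]$ is again admissible.

\begin{lem}\label{lem:core}
The core of every admissible cell $[U,n,r]$ contains a point $p$ such that some $\theta\in V(p)$ does not satisfy $\theta\ge(1-r/10)\mu$. In particular, $p\notin G_\mu$.
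\end{lem}

\begin{proof}
Let $E$ be the cell, $P$ its core, and $\eta=r/10$. Suppose that
\begin{equation}\label{eq:dom}
\theta\ge(1-\eta)\mu\quad\text{for all }x\in P\text{ and }\theta\in V(x).
\end{equation}
Every such $\theta$ is within $\eta$ of $\mu$. Since $\M(X)$ is compact, $P$ is covered by the closed sets
\[
F_N=\{x:D(\Emp(x,j),\mu)\le r/2\text{ for all }j\ge N\}.
\]
By Baire's theorem there are $N$ and an open $U'$ with $\emptyset\ne U'\cap P\subseteq F_N$. The core of $[U\cap U',n,r]$ lies in $P\cap F_N$. Passing to this cell, we may assume that $P\subseteq F_N$.

\emph{Step 1: every $x\in P$ visits $E$ at a positive time.}
Choose $m$ such that $g=D(\Emp(\cdot,m),\mu)$ has $\int g\,d\mu<\eta$. By ergodicity there is $R$ with $\mu(\bigcup_{i=0}^RT^{-i}E)>1-\eta$. Choose $H\ge n$ with $(m+R)/H<r/2$, and put
\[
O=\bigcup_{i=0}^RT^{-i}[U,n,r]_H,\qquad f=g+\mathbf 1_{X\setminus O}.
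\]
The function $f$ is upper semicontinuous, $0\le f\le2$, and $\int f\,d\mu<2\eta$. By \eqref{eq:dom} we have $\int f\,d\theta\le4\eta$ for $\theta\in V(x)$. Hence $\limsup_jA_jf(x)\le4\eta$.

We argue as in Pliss's lemma \cite{Pliss}. The sums $\sum_{i<s}(f(T^ix)-5\eta)$ tend to $-\infty$, so they attain their maximum over $s\ge1$. At a maximizing $s$,
\[
A_jf(T^sx)\le5\eta=r/2\quad\text{for all }j\ge1.
\]
The case $j=1$ shows that $T^sx\in O$. So $T^{s+i}x\in[U,n,r]_H$ for some $0\le i\le R$. For $j>H$, Lemma~\ref{lem:smooth} and \eqref{eq:shift} give
\[
D(\Emp(T^{s+i}x,j),\mu)\le A_jg(T^sx)+(m+R)/j<r.
\]
Thus $T^{s+i}x\in E$.

\emph{Step 2: the visiting times can be bounded.}
Fix $s\ge1$ and $H\ge\max(n,N,2s/r)$. If $x\in P$ and $j>H$, then $D(\Emp(T^sx,j),\mu)\le r/2+s/j<r$. Hence
\[
P\cap T^{-s}E=P\cap T^{-s}[U,n,r]_H,
\]
and this set is open in $P$. By Step 1 and compactness, $P\subseteq\bigcup_{s=1}^MT^{-s}E$ for some $M$.

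\emph{Step 3: a contradiction.}
Let $A=\bigcup_{s=0}^{M-1}T^{-s}E$. Since $\mu(E\setminus P)=0$, Step 2 gives $\mu(A\setminus T^{-1}A)=0$. By ergodicity $\mu(A)=1$. Every $x\in A$ satisfies
\[
D(\Emp(x,j),\mu)\le r+M/j\quad\text{for all }j\ge n.
\]
This is a closed condition and $\mu$ has full support, so it holds for all $x\in X$. Taking $x$ generic for $\nu$ gives $D(\nu,\mu)\le r\le r_0$, contrary to the choice of $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
We begin with (2). The core of every admissible cell $[U,n,r]$ contains a point $p\in U\setminus G_\mu$. To see this, apply Lemma~\ref{lem:core} to an admissible cell $[U',n,r]$ with $\overline{U'}\subseteq U$. Call such a point a \emph{marker} of the cell.

Let $\alpha,\beta\in2^\N$. Start with a fixed admissible cell and a marker. At stage $k\ge1$, modify the current cell $[U,n,r]$ and marker $p$ as follows.
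\begin{itemize}
\item[(a)] If $\alpha(k)=\beta(k)=0$, replace $U$ by an open neighbourhood of $p$ which has diameter less than $1/k$ and closure in $U$. Keep $n$, $r$ and $p$.
\item[(b)] If $\alpha(k)=0$ and $\beta(k)=1$, pass to the cell given by Lemma~\ref{lem:refine} for $\lambda=\mu$, $W'=B(\mu,r_0/k)$ and $\gamma=1/k$. Choose a new marker.
\item[(c)] If $\alpha(k)=1$, note that by minimality $U$ contains a generic point of $\nu$. So there are $j>k$ and a nonempty open set $U'$ on which $D(\Emp(\cdot,j),\mu)>r_0$, with $\diam U'<1/k$ and $\overline{U'}\subseteq U$. Since $\mu(U')>0$, the cell $[U',n',r_0]$ is admissible for large $n'$. Pass to it and choose a new marker.
\end{itemize}
The open sets shrink to a point $y$ that depends continuously on $(\alpha,\beta)$. If (c) occurs infinitely often, then $y\notin G_\mu$. If eventually only (a) occurs, then $y$ is the last marker, and again $y\notin G_\mu$.

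In the remaining case, (b) occurs at stages $k_1<k_2<\cdots$ after all occurrences of (c). These stages produce times $n_1<n_2<\cdots$, and Lemma~\ref{lem:refine} gives $D(\Emp(y,j),\mu)<r_0/k_i$ for $n_i\le j\le n_{i+1}$. So $y\in G_\mu$.

Thus $y\in G_\mu$ if and only if $\alpha\notin\cC_2$ and $\beta\in\cC_2$, which proves (2). Minimality was used only in (c), so taking $\alpha\equiv0$ proves (1).

For (3), choose $\kappa>0$ such that $D(\lambda,\mu)\ge\kappa$ for all ergodic $\lambda\ne\mu$. Given $0<r\le r_0$, choose $m$ such that $g=D(\Emp(\cdot,m),\mu)$ has $\int g\,d\mu<\kappa r/10$. Then choose $\delta(r)>0$ such that $\int g\,d\theta<\kappa r/10$ whenever $D(\theta,\mu)\le\delta(r)$. For an invariant $\theta$ of this kind, integrate the inequality of Lemma~\ref{lem:smooth} and let $j\to\infty$. We obtain
\[
\kappa\,\theta(\{x:\Emp(x)\ne\mu\})\le\int D(\Emp(x),\mu)\,d\theta(x)\le\int g\,d\theta<\kappa r/10.
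\]
By the ergodic decomposition, $\theta\ge(1-r/10)\mu$.

Consequently the point $p$ in Lemma~\ref{lem:core} has $D(\Emp(p,j),\mu)>\delta(r)$ for some $j>n$. We can therefore shrink $U$, keeping the cell admissible, so that this inequality holds throughout $U$. The number $\delta(r)$ does not depend on $U$ or $n$.

Given $\beta\in\N^\N$, put $r_k=r_0/\beta(k)$ and start with an admissible cell $[U_1,n_1,r_1]$. At stage $k$, first shrink $U_k$ so that $D(\Emp(\cdot,j_k),\mu)>\delta(r_k)$ on $U_k$ for some $j_k>n_k$. Then apply Lemma~\ref{lem:refine} with $\lambda=\mu$ and $\gamma=1/k$ to obtain an admissible cell $[U_{k+1},n_{k+1},r_{k+1}]$.

The common point $y$ of the sets $U_k$ depends continuously on $\beta$. It satisfies $\Emp(y,n_k)\to\mu$, and $D(\Emp(y,j),\mu)<r_k$ for $n_k\le j\le n_{k+1}$. If $\beta\in\cC_3$, then $y\in G_\mu$. Otherwise $r_k$ takes some value $r$ infinitely often, and $D(\Emp(y,j_k),\mu)>\delta(r)$ for these $k$. Then $y\notin Q(X,T)$. With Fact~\ref{fact:ub}, this proves (3).
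\end{proof}

\begin{cor}
Let $(X,T)$ be a compact minimal system that is not uniquely ergodic. If $\MTe(X)$ is finite, then $G_\mu$ is $\bP^0_3$-complete for every ergodic $\mu$. If $\MTe(X)$ is at most countable, then $I(X,T)$ is $\bS^0_3$-complete.
\end{cor}

\begin{proof}
The set $\MTe(X)$ is a $G_\delta$ subset of $\MT(X)$. If it is countable, it has an isolated point by Baire's theorem. If it is finite, all its points are isolated. Apply Theorem~\ref{thm:erg}(3).
\end{proof}

This covers the Oxtoby subshift of \cite[\S9]{DJKM}, which has two ergodic measures. We finish by showing that isolation cannot be omitted from Theorem~\ref{thm:erg}(3), and that part (2) is optimal. The example is a skew product in the manner of Furstenberg \cite{Fur}. Its transfer function is a sum of logarithmic spikes. We use the fact that an average of such a spike over an interval exceeds its minimum there by only a bounded amount, as in the work of Coifman and Rochberg \cite{CR}.

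\begin{thm}\label{thm:example}
There is a minimal homeomorphism $T$ of a compact metric space $X$ which is not uniquely ergodic and for which $Q(X,T)$ is an $F_\sigma$ set. In this system $G_\mu$ is $(\bS^0_2\wedge\bP^0_2)$-complete for every ergodic $\mu$, and no $G_\mu$ is $\bP^0_3$-complete.
\end{thm}

\begin{proof}
The second sentence follows from the first, by Fact~\ref{fact:ub}, Theorem~\ref{thm:erg}(2), and the identity $G_\mu=Q(X,T)\cap G^{\{\mu\}}$.

\emph{The spikes.}
Choose odd primes $q_1<q_2<\cdots$ growing so fast that $l_k\eps_k\le2^{-k}$, where
\[
l_k=q_1\cdots q_{k-1},\qquad \eps_k=\frac1{4\log q_k}.
\]
Put $\eta_K=\sum_{k\ge K}\eps_k$, so that $l_K\eta_K\le2^{1-K}$. For $d\in\Z/q_k\Z$ let $|d|$ be the cyclic distance from $d$ to $0$, and define
\[
c_k(d)=\eps_k\log\frac{q_k}{1+|d|}.
\]
Then $0\le\min c_k\le\eps_k$, $\max c_k=1/4$, and $|c_k(d+1)-c_k(d)|\le\eps_k$. We claim that for all $d$ and $n$,
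\begin{equation}\label{eq:blo}
\frac1n\sum_{i<n}c_k(d+i)\le c_k(d)+4\eps_k.
\end{equation}
By periodicity it suffices to treat $n\le q_k$. Let $m=1+|d|$, so that
\[
c_k(d+i)-c_k(d)=\eps_k\log\frac m{1+|d+i|}.
\]
If $n\le m/2$, each of these differences is at most $\eps_k\log2$. If $n>m/2$, we use that $1+|d+i|$ takes each value at most twice. The sum of the differences is then at most
\[
2\eps_k\sum_{u=1}^m\log\frac mu\le2\eps_km<4\eps_kn.
\]
This proves \eqref{eq:blo}. Taking $n=q_k$ and a minimizing $d$ shows that the mean of $c_k$ is at most $5\eps_k$.

\emph{The system.}
Let $Z=\prod_k\Z/q_k\Z$, with the metric $2^{-\min\{k:z_k\ne z'_k\}}$. Write $z+i$ for the result of adding $i$ to every coordinate of $z$. By the Chinese remainder theorem, the first $K-1$ coordinates of $z+i$ take each possible value exactly once as $i$ runs over $[0,l_K)$. In particular, $z\mapsto z+1$ is uniquely ergodic.

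Let $\TT=\R/\Z$, give $X=Z\times\TT$ the maximum metric, and put
\[
T(z,t)=\Big(z+1,\ t+\sum_k\big(c_k(z_k+1)-c_k(z_k)\big)\Big).
\]
The series converges uniformly, so $T$ is a homeomorphism. Define
\[
h_K(z)=\sum_{k<K}c_k(z_k),\qquad h(z)=\sup_Kh_K(z)\in[0,\infty].
\]
In $i$ steps the terms with $k\ge K$ move the second coordinate by at most $i\eta_K$. Hence
\begin{equation}\label{eq:orbit}
\rho\Big(T^i(z,t),\ \big(z+i,\ t-h_K(z)+h_K(z+i)\big)\Big)\le2^{1-K}\quad\text{for }0\le i<l_K.
\end{equation}

To prove minimality, apply \eqref{eq:orbit} with $K+5$ in place of $K$. By the choice of $i$ we can prescribe the first $K-1$ coordinates of $z+i$ and vary the next five freely. The contribution of these five to $h_{K+5}(z+i)$ ranges from at most $5\eps_K$ to $5/4$, in steps of at most $\eps_K$. For large $K$ its values are $\eps_K$-dense modulo $1$. So every forward orbit is dense.

With respect to Haar measure on $Z$, the integral of $h-h_K$ is at most $5\eta_K$. In particular, $h$ is finite almost everywhere. For $a\in\TT$ let $\mu_a$ and $\mu_{a,K}$ be the images of Haar measure under $z\mapsto(z,a+h(z))$ and $z\mapsto(z,a+h_K(z))$. Then $D(\mu_a,\mu_{a,K})\le5\eta_K$. The measures $\mu_a$ are invariant and are carried by disjoint graphs. Thus $a\mapsto\mu_a$ is a topological embedding of $\TT$ in $\MT(X)$, and $T$ is not uniquely ergodic.

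\emph{The quasi-regular set.}
We show that $x=(z,t)$ is quasi-regular exactly when $h(z)<\infty$. This is an $F_\sigma$ condition, because $h$ is lower semicontinuous.

Suppose that $h(z)<\infty$, and put $a=t-h(z)$. Then $T^ix=(z+i,a+h(z+i))$. By unique ergodicity of the base, the points $(z+i,a+h_K(z+i))$ equidistribute with respect to $\mu_{a,K}$. Summing \eqref{eq:blo} over $k\ge K$ gives
\[
\frac1n\sum_{i<n}(h-h_K)(z+i)\le(h-h_K)(z)+4\eta_K\quad\text{for all }n.
\]
Hence $\limsup_nD(\Emp(x,n),\mu_a)\le(h-h_K)(z)+9\eta_K$. Letting $K\to\infty$ shows that $x\in G_{\mu_a}$.

Suppose that $h(z)=\infty$, and put $a_K=t-h_K(z)$. The points $z+i$ with $0\le i<l_K$ meet each cylinder on the first $K-1$ coordinates exactly once. These cylinders have diameter $2^{-K}$, and $h_K$ is constant on each of them. So \eqref{eq:orbit} gives
\[
D(\Emp(x,l_K),\mu_{a_K})\le2^{1-K}+2^{-K}+5\eta_K\longrightarrow0.
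\]
If $x$ were quasi-regular, $a_K$ would converge in $\TT$. The increments $c_K(z_K)\in[0,1/4]$ of $h_K(z)$ would then tend to $0$. But a real sequence that tends to infinity with increments tending to $0$ does not converge modulo $1$. Hence $x\notin Q(X,T)$.
\end{proof}

\end{document}
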